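# The exact size of low-power error-correcting cooling codes with large distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(n,t,w,e)$ be the maximum size of an $(n,t,w,e)$ low-power error-correcting cooling code. Zhao and Zhang proved that $C(n,t,w,w-2)\le\binom{n+1}2/\binom{w+t}2$ when $w\ge t^2+2t+2$. We prove a sharp bound for every $t$ and every $e<w\le3e+2$. Apart from one extra message when $w\ge 2e+2$, it equals $\binom{n+1}{w-e}/\Phi$ for an explicit integer $\Phi$. It is attained for all large $n$ satisfying divisibility conditions, and we characterize the case of equality by designs. The restriction $w\le3e+2$ cannot be relaxed. The main tool is a sharp inequality between the shadows of a hypergraph and its transversal number.

## 1 Introduction

State transitions on the wires of a bus consume power and produce heat. Chee, Etzion, Kiah and Vardy [3] introduced codes that limit both effects while correcting errors. An $(n,t,w,e)$ *low-power error-correcting cooling (LPECC) code* for a bus of $n$ wires has three properties:

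- **A**$(t)$: any $t$ prescribed wires can be kept free of transitions;
- **B**$(w)$: a transmission makes at most $w$ transitions;
- **C**$(e)$: any $e$ errors can be corrected.

If every transmission makes exactly $w$ transitions, the code is a *constant-power* (CPECC) code [4]. Write $C(n,t,w,e)$ for the maximum size of an LPECC code. Throughout, $t,e\ge1$ and $d=w-e\ge1$. The closest earlier results are the following.

- Liu and Ji [9] settled $d=1$ and several cases with $d=2$ and $w\le4$.
- Zhao and Zhang [14] proved $C(n,t,w,w-2)\le\binom{n+1}2/\binom{w+t}2$ for $w\ge t^2+2t+2$, and related equality to block designs. They also treated $w=3$, and found the asymptotic value when $w$ is large in terms of $t$ and $d$.
- Liu, Tong, Zhang, Zhao and Zhao [10] proved $C(n,t,w,w-2)\le\binom{n+1}2/((2w-3)(t+1))$ for $n\ge(2w-3)(t+1)$. This is tight for certain $t$. Sharper bounds for CPECC codes with $d=2$ appear in [11].
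- Tong and Hu [12] proved $C(n,t,w,w-3)\le\binom{n+2}3/\binom{w+t}3$ for $w\ge(\sqrt2+o(1))t^{3/2}$.

Define
$$F_{w,d}(T)=\min\Big\{\sum_i\binom{w-1+s_i}{d}:\ s_1,\dots,s_k\in\mathbb Z_{\ge1},\ \sum_is_i=T\Big\},\qquad \Phi=F_{w,d}(t+1).$$
Section 2.2 evaluates this minimum. Put $\iota=1$ if $w\ge2e+2$, and $\iota=0$ otherwise. We prove the following.

1. If $w\le3e+2$ and $n\ge(2t+3)w$, then
$$C(n,t,w,e)\le\Big\lfloor\binom{n+1}d\Big/\Phi\Big\rfloor+\iota$$
(Theorem 3.1). Equality holds for all large $n$ satisfying explicit divisibility conditions (Corollary 3.4). No relation between $t$ and $w$ is assumed.
2. If $w\ge3e+3$, then for such $n$ the maximum size exceeds $\binom{n+1}d/\Phi$ by $\Theta(n^{d-2e-2})$ (Corollary 3.4).
3. For large $n$, the bound of Zhao and Zhang holds precisely when $\lfloor(t+1)^2/4\rfloor\le\binom{w-1}2$ (Corollary 3.5).

For $d=2$, the underlying uniform problem asks for the fewest edges in a graph that contains $K_w$ after any $t$ vertices are deleted. It was studied by Fouquet et al. [6] and Żak [13]. We borrow several ideas. Random vertex orders, as in the Caro–Wei bound, were used for graphs in [1, 10, 13]. Shifting towards added points was applied to cooling codes in [12]. The weighted count in Claim 5.4 is modelled on priority sampling [5].

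Section 2 contains preliminaries. Section 3 derives the results on codes from a shadow inequality, which is proved for small $w$ in Section 4 and for large $w$ in Section 5. Section 6 contains concluding remarks.

## 2 Preliminaries

For a family $\mathcal H$, let $\partial_l\mathcal H$ be the family of $l$-sets contained in its members. Let $\tau(\mathcal H)$ be the least size of a set meeting all members. Hypergraphs are finite and have no isolated vertices. The *link* of a vertex $v$ is $L_v=\{B\setminus\{v\}:v\in B\in\mathcal H\}$, and $\mathcal H-v$ consists of the edges avoiding $v$. We abbreviate $A\cup\{v\}$ to $A+v$.

### 2.1 Combinatorial characterization of LPECC codes

Let $|X|=n$ and $\hat X=X+\infty$. Following [9], an LPECC code of size $b$ consists of *classes* $\mathcal P_1,\dots,\mathcal P_b$ of subsets of $X$, called *blocks*, such that:

- $\tau(\mathcal P_i)\ge t+1$ for every $i$;
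- every block has size at most $w$;
- $|B\triangle B'|\ge2e+1$ for blocks $B,B'$ in different classes.

### 2.2 The function $F$

Write $F=F_{w,d}$, with $F(T)=0$ for $T\le0$. For integers $s\ge0$ put
$$g(s)=\binom{w-1+s}d,\qquad h(s)=\binom{w-2+s}{d-1},$$
and extend both functions linearly between consecutive integers. They are convex. At integers $s\ge1$ we have $g(s)-g(s-1)=h(s)$ and $d\,g(s)=(w-1+s)h(s)$. The function $F$ is strictly increasing for $T\ge0$, and
$$F(T)\le F(T-s)+g(s)\quad(s=1,2,\dots),\qquad F(T)=\min_{1\le k\le T}k\,g(T/k).\tag{2.1}$$
The difference $\frac{g(s+1)}{s+1}-\frac{g(s)}s$ has the sign of $(s+1)(d-1)-(w-1)$. So, for $d\ge2$, the ratio $g(s)/s$ is nonincreasing up to
$$s_0=\max\{1,\lfloor(w-2)/(d-1)\rfloor\}$$
and nondecreasing afterwards. Hence $F(T)$ is attained by a balanced partition into $\lfloor T/s_0\rfloor$ or $\lceil T/s_0\rceil$ parts. For $d=1$, one part is optimal.

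### 2.3 Constructions of LPECC codes from designs

A *configuration* is a collection $X_1,\dots,X_k\subseteq\hat X$ with $|X_i|=w-1+s_i$, where $(s_i)$ attains $\Phi$, and with $X_i\cap X_l\subseteq\{\infty\}$ for $i\ne l$. It *covers* the $\Phi$ sets in $\bigcup_i\binom{X_i}d$. A *design* is a collection of configurations covering every $d$-subset of $\hat X$ exactly once.

The following extends the packing construction of [9].

**Lemma 2.1.** *If $b$ configurations cover no $d$-set twice, then $C(n,t,w,e)\ge b+\iota$.*

*Proof.* Each configuration gives the class $\{B\setminus\{\infty\}:B\in\bigcup_i\binom{X_i}w\}$. A $t$-subset of $X$ has fewer than $s_i$ points in some $X_i$, so it misses a block. Two $w$-sets from different configurations share at most $d-1$ points. Their distance is therefore at least $2e+2$, and at least $2e+1$ after $\infty$ is deleted. If $w\ge2e+2$, add the class $\{\emptyset\}$. ∎

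Call $n$ *admissible* if $\Phi\mid\binom{n+1}d$ and, for some partition $(s_i)$ attaining $\Phi$,
$$\gcd_i\binom{w-1+s_i-j}{d-j}\ \Big|\ \binom{n+1-j}{d-j}\qquad(1\le j\le d-1).$$
Every $n\equiv d-2$ modulo a suitable constant is admissible.

**Theorem 2.2** (Glock, Kühn, Lo and Osthus [8]). *Let $G$ be a $d$-uniform hypergraph, and let $\gamma_j$ be the greatest common divisor of the degrees of the $j$-sets in $G$. If $v$ is sufficiently large and $\gamma_j\mid\binom{v-j}{d-j}$ for $0\le j<d$, then the complete $d$-uniform hypergraph on $v$ vertices decomposes into copies of $G$.*

Taking $G$ to be a disjoint union of cliques of orders $w-1+s_i$ gives a design for every large admissible $n$.

## 3 An upper bound for $(n,t,w,e)$-LPECC codes

**Theorem 3.1.** *Let $n\ge(2t+3)w$.*

*(a) If $w\le3e+2$, then $C(n,t,w,e)\le\binom{n+1}d/\Phi+\iota$. For $d\ge2$, equality holds if and only if a design exists.*

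*(b) If $w\ge3e+3$, then $C(n,t,w,e)\le\binom{n+1}d/\Phi+O(n^{d-2e-2})$.*

The theorem rests on the following inequality. Write $f_l(\mathcal H)=|\partial_l\mathcal H|+|\partial_{l-1}\mathcal H|$.

**Theorem 3.2.** *Let $w\ge2$, $1\le d\le w$ and $T\ge1$. If $\mathcal H$ is $(w-1)$-uniform and $\tau(\mathcal H)\ge T$, then $f_d(\mathcal H)\ge F_{w,d}(T)$. Equality implies that $\mathcal H$ is a vertex-disjoint union of complete hypergraphs.*

We assume Theorem 3.2 for the rest of this section.

**Lemma 3.3.** *Let $\mathcal A\subseteq\binom{\hat X}w$, and suppose that*

$(*)$ *no $t$ points of $X$ meet all members of $\mathcal A$.*

*Then $|\partial_d\mathcal A|\ge\Phi$. If equality holds and $d\ge2$, then $\partial_d\mathcal A$ is the family covered by a configuration.*

*Proof.* For $v\in X$, the shift $S_v$ replaces $v$ by $\infty$ in each member containing $v$ but not $\infty$, unless the resulting set is already a member. It preserves $(*)$, and $\partial_dS_v(\mathcal A)\subseteq S_v(\partial_d\mathcal A)$ (see [7]).

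Shift until nothing changes. Then every member avoiding $\infty$ contains an edge of $\mathcal H=\{B\setminus\{\infty\}:\infty\in B\in\mathcal A\}$. Thus $\tau(\mathcal H)\ge t+1$, and the shadow has size at least $f_d(\mathcal H)\ge\Phi$. If equality holds, the components of $\mathcal H$, each with $\infty$ added, form the required configuration.

It remains to undo a shift in the case of equality. Suppose $X_1,\dots,X_k$ is a configuration for $\mathcal A'=S_v(\mathcal A)$, so that it covers $S_v(\partial_d\mathcal A)$. Each member of $\mathcal A'$ lies in one $X_i$, and $v\in X_i$ implies $\infty\in X_i$. If $X_i$ contains both or neither of $v$ and $\infty$, then $\binom{X_i}d\subseteq\partial_d\mathcal A$.

Otherwise $X_i=U+\infty$ with $v\notin U$. For each $(d-1)$-set $A\subseteq U$, exactly one of $A+v$ and $A+\infty$ lies in $\partial_d\mathcal A$. Let $Y\in\binom U{w-1}$, and apply $(*)$ to $U\setminus Y$ together with $s_l$ points of each other $X_l\setminus\{\infty\}$. This shows that $Y+\infty\in\mathcal A'$, so $Y+v$ or $Y+\infty$ lies in $\mathcal A$. Since $d<w$, the same alternative holds for all $A$. Replace $\infty$ by $v$ in $X_i$ if the first alternative holds.

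The resulting sets $X_i'$ cover $\partial_d\mathcal A$, and each member avoiding $v$ lies in one of them. Suppose $v$ lies in two of them. Choosing $s_i$ points from each $X_i'\setminus\{\infty\}$, including $v$ whenever possible, then contradicts $(*)$. So the $X_i'$ form a configuration. ∎

*Proof of Theorem 3.1.* Add $\infty$ to every block whose size differs from $w$ in parity. Each block now has size $w-2a$ for some $a\ge0$, and blocks in different classes have distance at least $2e+2$. Assign to a class all $d$-subsets of $\hat X$ within distance $e$ of one of its blocks. No set is assigned twice.

If all blocks of a class have $a=0$, the class receives at least $\Phi$ sets by Lemma 3.3.

A block $B$ with $1\le a\le e$ receives every $d$-set that meets it in at least $d-a$ points. If $a>d$, these are all the $d$-sets. If $a\le d$, then
$$\binom wd\Big/\binom{w-2a}{d-a}=\prod_{i=0}^{a-1}(w-2i-1)\Big(\frac1{d-i}+\frac1{e-i}\Big)\le\frac{(2w)^a}{a!},$$
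while $\binom{n+1-|B|}a>(2w(t+1))^a/a!$. In both cases $B$ receives more than $(t+1)\binom wd\ge\Phi$ sets. Hence at most $\binom{n+1}d/\Phi$ classes have no block with $a>e$.

Blocks with $a>e$ have size at most $w-2e-2$, so they exist only if $\iota=1$. If $w\le3e+2$, they have size at most $e$, so they all lie in one class. In general, blocks of the same size $w'>e$ from different classes share no $(w'-e)$-set. So $O(n^{d-2e-2})$ classes contain a block with $a>e$ when $w\ge 3e+3$. This proves both bounds.

Equality in (a) requires $\binom{n+1}d/\Phi$ classes that each receive exactly $\Phi$ sets and have only blocks with $a=0$. By Lemma 3.3 they give a design. The converse is Lemma 2.1. ∎

**Corollary 3.4.** *Fix $t,w,e$ and let $n$ be sufficiently large.*

*(a) If $w\le3e+2$ and $n$ is admissible, then $C(n,t,w,e)=\binom{n+1}d/\Phi+\iota$. If only one partition attains $\Phi$, admissibility is also necessary for this equality.*

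*(b) If $w\ge3e+3$ and $n$ is admissible, then $C(n,t,w,e)=\binom{n+1}d/\Phi+\Theta(n^{d-2e-2})$.*

*(c) For all $n$, $C(n,t,w,e)=\binom nd/\Phi+O(n^{d-1})$.*

*Proof.* Sufficiency in (a) follows from Theorem 2.2 and Lemma 2.1. For necessity, count the $d$-sets containing a fixed $j$-subset of $X$ in a design. Part (c) follows because $C$ is nondecreasing in $n$ and admissible lengths have bounded gaps. For (b), take the classes given by a design, whose blocks have size at least $w-1$. Add an $(n,t,w-2e-2,e)$-LPECC code, which by (c) may be chosen of size $\Theta(n^{d-2e-2})$. ∎

Since $k\,g(T/k)$ is convex in $k$, one part is optimal exactly when it is no worse than two balanced parts. This gives the following.

**Corollary 3.5.** *Let $w\le3e+2$. The bound $C(n,t,w,e)\le\binom{n+1}d/\binom{w+t}d+\iota$ holds for all large $n$ if and only if*
$$\binom{w+t}d\le\binom{w+\lfloor(t-1)/2\rfloor}d+\binom{w+\lceil(t-1)/2\rceil}d.$$
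*For $d=2$ this reads $\lfloor(t+1)^2/4\rfloor\le\binom{w-1}2$.*

**Remark 3.6.** For CPECC codes, Lemma 3.3 gives the bound $\binom nd/\Phi$ for all $n,t,w,e$. By Theorem 2.2 it is attained whenever $n-1$ is large and admissible.

## 4 The shadow inequality for small $w$

We prove Theorem 3.2 by induction on $d$, then on $w$, then on $T$. Put $c=d-1$ and $f=f_d$.

If $d=1$, then $\mathcal H$ has at least $w-2+T$ vertices, with equality only if it is complete. If $d=w$, then $f(\mathcal H)=|\mathcal H|\ge T$, with equality only for a matching. So let $2\le d<w$.

Call the $d$-subsets of the sets $B+\infty$, $B\in\mathcal H$, *faces*. There are $f(\mathcal H)$ faces, and $D_v=f_c(L_v)$ of them contain $v$. A complete component on $w-2+s$ vertices contributes $g(s)$ to $f$ and $s$ to $\tau$. By (2.1) and induction, such components can be removed. It therefore suffices to derive a contradiction from the assumption
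$$f(\mathcal H)\le F(T),\quad\tau(\mathcal H)\ge T,\quad\text{and no component of $\mathcal H$ is complete.}\tag{4.1}$$

In this section let $w\le2d$ and $(w,d)\ne(4,2)$. The *loss* of $v$ is $f(\mathcal H)-f(\mathcal H-v)$. A vertex is *dominated* if some other vertex lies in all of its edges.

**Claim 4.1.** *In any $(w-1)$-uniform hypergraph with a dominated vertex $y$, either $y$ lies in an isolated edge or some vertex has loss greater than $g(1)$.*

*Proof.* Choose $v$ whose set of edges contains that of $y$ and is maximal under inclusion. Let $K$ be the intersection of these edges, $\kappa=|K|$, $w'=w-\kappa$ and $L=\{B\setminus K:B\ni v\}$. By maximality, deleting $v$ destroys every face meeting $K$. So the loss of $v$ is at least
$$\sum_{l=0}^c\binom\kappa{d-l}f_l(L),\qquad\text{where }f_l(L)\ge\binom{w'}l.$$
If $w'=1$, then $K$ is an isolated edge. Otherwise $\tau(L)\ge2$, and there are three cases.

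- *$2\le w'\le c$.* Then $f_{w'}(L)=|L|\ge2$, so the sum exceeds $\binom wd=g(1)$ by Vandermonde's identity.
- *$w'\ge d$ and $\kappa\ge2$.* Then $w'\le2c$, and induction gives
$$f_c(L)\ge\min\Big\{2\binom{w'}c,\binom{w'+1}c\Big\}\ge\binom{w'}c+\binom{w'}d.$$
The sum is therefore at least $\binom wd+(\kappa-1)\binom{w'}d>g(1)$.
- *$\kappa=1$.* Then $v\ne y$, and $D_v\ge\min\{2h(1),h(2)\}$ by induction. At least $\binom{w-2}c$ further faces, containing $y$ but not $v$, are lost. For $w<2d$, the minimum is already at least $g(1)$. For $w=2d\ge6$, it equals $g(1)-\binom{2d}d/(d+1)$, and $\binom{2d-2}{d-1}>\binom{2d}d/(d+1)$. ∎

Assume (4.1). By (2.1) and induction, no vertex has loss greater than $g(1)$. So no vertex is dominated, and every link has transversal number at least $2$. Thus $D_v\ge\min\{2h(1),h(2)\}$ for all $v$. This exceeds $g(1)$ if $w\le2d-2$. Hence $w\in\{2d-1,2d\}$, and the minimum is $h(2)<2h(1)$.

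We have $F_{w-1,c}(3)>g(1)$. For $w=2d-1$ this holds because $F_{w-1,c}(2)=g(1)$. For $w=2d\ge6$ it holds because $h(2)+h(1)>2h(1)=g(1)$ and $\binom{2d+1}{d-1}>\binom{2d}d$. So every link has transversal number exactly $2$.

Take a vertex $u$ and a transversal $\{v,v'\}$ of $L_u$. Then $u$ is dominated in $\mathcal H-v$, which therefore has a vertex of loss at least $g(1)$ by Claim 4.1. Consequently
$$f(\mathcal H)\ge h(2)+g(1)+F(T-2)=g(2)+F(T-2)\ge F(T),$$
and equality holds throughout.

By the inductive statement on equality, $L_v$ is complete on a $(w-1)$-set $U$, and $u\in U$. No face avoiding $v$ is lost when $v$ is deleted. By Claim 4.1, $u$ lies in an isolated edge of $\mathcal H-v$, and this edge must then be $U$. So $U+v$ is a complete component, contradicting (4.1).

## 5 The shadow inequality for large $w$

It remains to treat $d=2$ with $w\ge4$, and $d\ge3$ with $w\ge2d+1$. Put $q=w-2$, so that $s_0=\lfloor q/c\rfloor\ge2$. Let
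$$\Lambda^*=\sup_{T\ge1}\big(F(T+1)-F(T)\big).$$

### 5.1 Reduction to a local inequality

Let the $q$-uniform link $L_v$ have $N_v$ vertices, and order them uniformly at random. Let $z$ be the length of the longest initial segment containing no edge of $L_v$. Put
$$i_v=\mathbb E(N_v-z),\qquad W_v=(N_v+1)\Big(\frac{|\partial_cL_v|}d+\frac{|\partial_{c-1}L_v|}c\Big).$$
In a random order of all vertices, $v$ is the last vertex of some edge with probability $i_v/(N_v+1)$. Such vertices form a transversal. This and double counting give
$$\sum_v\frac{i_v}{N_v+1}\ge T,\qquad\sum_v\frac{W_v}{N_v+1}=f(\mathcal H).\tag{5.1}$$

**Lemma 5.1.** *For every $v$ there is $\sigma_v\in[0,i_v]$ such that*
$$h(\sigma_v)\le D_v\quad\text{and}\quad g(\sigma_v)+\Lambda^*(i_v-\sigma_v)\le W_v.$$
*The second inequality is strict unless $L_v$ is complete.*

*Proof of Theorem 3.2 assuming Lemma 5.1.* Assume (4.1). Put $k=\lfloor T/s_0\rfloor+1\le T$ and $\Delta=k\,h(T/k)$. Call a set $I$ of vertices *independent* if no edge contains two of its vertices.

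**Step 1: $\sum_{v\in I}D_v\le\Delta$ for every independent set $I$.** The $(w-2)$-subsets of edges that avoid $I$ form a hypergraph with transversal number at least $T$. By induction on $w$,
$$\sum_{v\in I}D_v\le F(T)-F_{w-1,d}(T).$$
The function replacing $g$ in $F_{w-1,d}$ is $g^-=g-h$. The ratio $g^-(s)/s$ is also nonincreasing up to $s_0$ and nondecreasing afterwards. So $F_{w-1,d}(T)$ is attained by a balanced partition into $k$ or $k-1$ parts.

If $k$ parts are optimal, the claim follows from (2.1). Otherwise the difference is at most $(k-1)h(T/(k-1))$, and $(k-1)g^-(T/(k-1))<k\,g^-(T/k)$. Since $g^-/h$ is nondecreasing, the difference is again at most $\Delta$.

**Step 2: choice of a slope.** We have $\Lambda^*\ge g(s_0)/s_0$, because $F(T')\ge T'g(s_0)/s_0$ for all $T'$. Also $h(s_0)\le g(s_0)/s_0\le h(s_0+1)$.

If $k=1$, put $\Lambda=\Lambda^*$. Otherwise put $s=\lfloor T/(k-1)\rfloor$ and $\Lambda=\min\{\Lambda^*,h(s+1)\}$. In both cases $\Lambda\ge g(s_0)/s_0$, so $\Gamma=\sup_{\sigma\ge0}(\Lambda\sigma-g(\sigma))\ge0$. For $k\ge2$ we claim that
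$$(k-1)\Gamma\le\Lambda T-F(T).\tag{5.2}$$
If $\Lambda=h(s+1)$, the supremum is attained at $T/(k-1)$, and (2.1) applies. Otherwise it is attained at an integer $s'$ with $1\le s'\le s$, and
$$F(T)\le(k-1)g(s')+\Lambda^*(T-(k-1)s').$$

**Step 3: for every nonempty independent set $I$,**
$$\sum_{v\in I}\big(\Lambda\sigma_v-g(\sigma_v)\big)\le\Lambda T-F(T).\tag{5.3}$$
For $|I|<k$ this follows from (5.2). Let $|I|\ge k$. The ratio $h(s)/s$ is nonincreasing on $(0,s_0]$, so
$$\sum_{v\in I}h(\sigma_v)\le\Delta\le|I|\,h(T/|I|).$$
By convexity, the mean of the $\sigma_v$ is at most $T/|I|<s_0$. The function $\Lambda\sigma-g(\sigma)$ is concave, and it is nondecreasing on $[0,s_0]$. So the left side of (5.3) is at most
$$\Lambda T-|I|\,g(T/|I|)\le\Lambda T-k\,g(T/k)\le\Lambda T-F(T).$$

**Step 4: averaging.** In a random order, let $I$ consist of the vertices that precede all their neighbours. This set is nonempty and independent, and it contains $v$ with probability $1/(N_v+1)$.

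If all links were complete, adjacent vertices would have the same closed neighbourhood and all components would be complete. So some inequality in Lemma 5.1 is strict. Using $\Lambda\le\Lambda^*$, (5.1) and (5.3), we obtain
$$f(\mathcal H)>\Lambda T-\mathbb E\sum_{v\in I}\big(\Lambda\sigma_v-g(\sigma_v)\big)\ge F(T).$$
This contradicts (4.1). ∎

For $d=2$, Lemma 5.1 is immediate. With $s=N_v+1-q$ we have $D_v=h(s)$ and $W_v=g(s)$. Moreover $i_v\le s$, with equality only for a complete link. So we may take $\sigma_v=i_v$.

From now on $c\ge2$ and $q\ge2c+1$.

### 5.2 Two numerical estimates

Put
$$\lambda=\begin{cases}3.82,&d=3,\\ \frac{17}4-\frac1d,&d\ge4,\end{cases}\qquad\phi=1+\frac c{(q-c)(q+1)}.$$

**Lemma 5.2.** *$\phi\Lambda^*\le\lambda h(0)$.*

*Proof.* For $p\ge2$ let $p_1=\lfloor p/2\rfloor$, $p_2=\lceil p/2\rceil$ and
$$\Lambda_p=\min\{g(p),\,g(p_1)+g(p_2)\}-g(p-1).$$
Every $T$ has an optimal partition with all parts below $2s_0$. Enlarging one part, and splitting it if that helps, shows that $\Lambda^*\le\max_{2\le p\le2s_0}\Lambda_p$. Moreover $\Lambda_{2s_0}\le g(s_0)/s_0\le\Lambda_{s_0+1}$. So it suffices to bound $A_p=\phi\Lambda_p/h(0)$ for $2\le p<2s_0$.

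First let $p\ge4$. Then $q\ge3c$ and $p\le2q/c-1$. Put $r=q+1$ and $\theta=(g(p_1)+g(p_2))/g(p)$. Since $g(p)\ge2h(p)$, we have $\Lambda_p\le\theta^2h(p)$. That is,
$$\frac{\Lambda_p}{h(0)}\le(4+\epsilon_p)\,\Pi\,\frac r{r+p},\qquad \epsilon_p=\frac{(g(p_2)-g(p_1))^2}{g(p_1)g(p_2)},\qquad\Pi=\frac{g(p_1)g(p_2)}{g(p)g(0)}.$$
For even $p$ we have $\epsilon_p=0$. For odd $p$ we have $\epsilon_p=\frac{d^2}{(r+p_2)(r+p_2-d)}\le\frac d{2r}$.

Using $r-l+p\ge(r-l+1)\frac{r+p}{r+1}$ and telescoping,
$$\ln\Pi\le\frac{p^2}4\sum_{l=0}^c\frac1{(r-l)(r-l+p)}\le\frac p{4(r+p)}\cdot\frac{pd}{r-c}\le\frac{3p}{4(r+p)}.$$
The last step uses $\frac{pd}{r-c}\le\frac{(2q-c)d}{c(q+1-c)}\le\frac{5d}{2c+1}\le3$.

Since $\ln(1+p/r)\ge2p/(2r+p)$ and $p\le2r$, it follows that $\ln\frac{\Pi r}{r+p}\le-\frac p{4r}$. Finally $\phi\le1+\frac1{2r}$. Therefore
$$\ln\frac{A_p}4\le\frac{2-p}{4r}+\frac d{8r}\mathbf 1_{p\text{ odd}}\qquad(p\ge4).\tag{5.4}$$

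*Case $d\ge4$, $p\ge4$.* By (5.4), $A_p\le4$ unless $p$ is odd and $d\ge7$. In that case $r\ge3d-2$ gives $\ln(A_p/4)\le\frac{d-6}{8r}\le\frac1{24}-\frac2{9d}$. Hence $A_p\le4.18-0.9/d\le\lambda$.

*Case $d\ge4$, $p\le3$.* Here $\Lambda_p\le\min\{g(1),h(3)\}$. With $y=q-c\ge d$,
$$\frac{\phi g(1)}{h(0)}=\frac{(y+d)^2-1}{dy},\qquad\frac{\phi h(3)}{h(0)}=\Big(1+\frac cy\Big)\Big(1+\frac c{y+2}\Big)\Big(1+\frac c{y+3}\Big).$$
The first expression is at most $\lambda$ if and only if $4y^2-(9d-4)y+4d^2-4\le0$. This holds at $y=d$ and at $y=13c/8$, hence in between. For $y\ge13c/8$, the second expression is at most
$$\Big(\frac{21}{13}\Big)^2\Big(1+\frac{8c}{13c+24}\Big)\le4.22-\frac{38}{13d+11}\le\lambda.$$

*Case $d=3$.* If $p\le3q/4$, then, as $q\ge5$,
$$A_p\le\frac{\phi h(p)}{h(0)}=\frac{(q+p)(q+p-1)}{(q-2)(q+1)}\le3.82.$$
Otherwise $p\ge4$, so $q\ge6$ and $p\ge5$. Then (5.4) gives $\ln(A_p/4)\le-0.3p/(4r)<-0.048$, and $A_p<3.82$. ∎

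**Lemma 5.3.** *Let $m\ge1$. If $d\ge4$, then $d\lambda(m-1)\le m^d+2m$. If $d=3$, then $d\lambda(m-1)\le m^3+(1+m/2)m$.*

*Proof.* For $d=3$, the difference of the two sides has its minimum near $m=1.708$, where it exceeds $0.03$.

For $d\ge4$ put $\mu=17/4-3/d$. Minimizing over $m$ shows that the assertion is equivalent to
$$\mu\le\Big(1+\frac{1+2/\mu}c\Big)^c.$$
For $d=4,5,6,7$ the right side exceeds $3.53,\ 3.70,\ 3.80,\ 3.88$ respectively, which suffices.

For $d\ge8$, the inequality $\ln(1+v)\ge2v/(2+v)$ reduces the assertion to
$$\psi(\mu):=\frac1{\ln\mu}-\frac\mu{\mu+2}\ge\frac1{2c}.$$
The function $\psi$ is convex, and its tangent at $17/4$ gives $\psi(\mu)\ge0.011+0.49/d\ge1/(2c)$. ∎

### 5.3 Proof of the local inequality

Write $L=L_v$ and $N=N_v$. Put
$$a=q-1\ge2c,\qquad j=z-a,\qquad i=N-z,\qquad\rho=j/a.$$
The link is complete if and only if $j=0$ for every order. Define
$$M_l=\frac{\binom Nl}{\binom zl},\qquad\kappa_l=\begin{cases}1-\binom{a-j}l\big/\binom al,&j\le a,\\ \rho,&j>a,\end{cases}\qquad G_l=\begin{cases}\kappa_lN/(N-l),&l\ge2,\\ \rho N/z,&l=1.\end{cases}$$

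**Claim 5.4.** *For $1\le l\le c$, we have $|\partial_lL|\ge\binom al\,\mathbb E(M_l+G_l)$.*

*Proof.* For $l=1$ this is an identity, so let $l\ge2$. For $A\in\partial_lL$, consider the longest initial segment containing no edge that contains $A$, and let $z(A)$ be its length. Call $A$ *early* if it lies in this segment, and then give it weight $\binom Nl/\binom{z(A)}l$. Otherwise give it weight $0$.

Fix the order of the vertices outside $A$. Let $y$ be least such that the first $y$ of them complete $A$ to an edge. Then $A$ is early exactly when all its vertices precede the $y$th of them. This has probability $\binom{y+l-1}l/\binom Nl$, and in that event $z(A)=y+l-1$. So the expected weight of $A$ is $1$.

Take an edge among the first $z+1$ vertices and remove its last vertex, leaving an $a$-set $Y$. All $l$-subsets of $Y$ are early and have weight $M_l$.

Let $J$ consist of the other $j$ vertices among the first $z$. For $x\in J$, take an edge through $x$ that is completed first, and remove its last vertex, which is not $x$. All $l$-subsets of the remaining $a$-set that contain $x$ are early.

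Thus the number of early sets meeting $J$ is at least $\sum_{y=1}^j\binom{a-y}{l-1}$ if $j\le a$, and at least $\frac jl\binom{a-1}{l-1}$ in general. In each case it is at least $\kappa_l\binom al$. Each such set has weight at least $N/(N-l)$. ∎

Let $\pi=(q-c)/(q+1)\ge1/2$, and put
$$P=\tfrac{q-c}qM_c+\tfrac cqM_{c-1},\qquad G=\tfrac{q-c}qG_c+\tfrac cqG_{c-1},\qquad\bar G=\pi G_c+(1-\pi)G_{c-1},$$
$$U=(N+1)(P+M_{c-1}/q),\qquad V=\tfrac{q+1}q(N+1)\bar G.$$
Claim 5.4 gives $D_v\ge h(0)\,\mathbb E(P+G)$ and $dW_v\ge h(0)\,\mathbb E(U+V)$. By Lemma 5.2 and Jensen's inequality, Lemma 5.1 follows from the next claim with $\sigma_v=\mathbb E\sigma$.

**Claim 5.5.** *For all integers $i,j\ge0$, with $z=a+j$ and $N=z+i$, there is $\sigma\in[0,i]$ such that*
$$\frac{h(\sigma)}{h(0)}\le P+G,\qquad\frac{d\,g(\sigma)}{h(0)}+\frac{d\lambda}\phi(i-\sigma)\le U+V.\tag{5.5}$$
*The second inequality is strict if $j\ge1$.*

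*Proof.* Put $j_1=j(q+1)/q$ and $v_0=q+qj/(q-c)\ge q+j$. Then
$$P=M_{c-1}(1+i/v_0),\qquad U\ge P(q+1+i+j_1).\tag{5.6}$$
If $i=0$ or $j=0$, take $\sigma=i$, for which $P=h(i)/h(0)$. For $i,j\ge1$ we use induction on $i$.

Suppose first that $P\ge\lambda/\phi$. Passing from $i-1$ to $i$ increases $U$ by $dP$ and does not decrease $V$. So the $\sigma$ chosen for $i-1$ still satisfies the second inequality. Let $s_1$ be the largest integer with $h(s_1)\le\lambda h(0)/\phi$. Replacing $\sigma$ by $\min\{\sigma,s_1\}$ preserves the second inequality and ensures the first.

Now let $P<\lambda/\phi$. Put
$$R=q-\frac{c-1}2,\qquad j^*=\phi j_1=j+\frac j{q-c},\qquad u=\frac i{R+j^*},$$
$$m=1+u,\qquad\sigma=uR,\qquad x=q+1+\sigma=mR+\frac d2.$$
By (5.6), $P$ is a product of $c$ factors $1+i/v$ whose denominators $v$ have mean $R+j^*$. Since $\ln(1+i/v)$ is convex in $v$,
$$m^c\le P<\lambda<17/4.\tag{5.7}$$

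**Step 1: the interpolation error.** Write $\sigma=s+\vartheta$ with $s=\lfloor\sigma\rfloor$, and put $y=g(s+1)/g(s)$. Hoeffding's lemma states that $1-\vartheta+\vartheta y\le y^\vartheta\exp((\ln y)^2/8)$. Here
$$(\ln y)^2\le\frac{(y-1)^2}y\le\frac{d^2}{x(x-d)}\le\frac{d^2}{m^2(q+1)(q-c)}.$$
By log-concavity, $g(s)y^\vartheta\le\binom xd=\frac xd\binom{x-1}c$. Pairing symmetric factors gives
$$\binom{x-1}c\Big/\binom qc=m^c\prod_\theta\Big(1+\frac{(1-m^{-2})\theta^2}{R^2-\theta^2}\Big),$$
where $\theta$ runs over the positive numbers among $\frac{c-1}2,\frac{c-3}2,\dots$. We have $\sum\theta^2=c(c^2-1)/24$ and $R^2-\theta^2\ge(q+1)(q-c)$. Therefore
$$d\,g(\sigma)/h(0)\le x(m^c+\eta),\tag{5.8}$$
where $\eta=m^c(\exp\alpha-1)$ and
$$\alpha=\epsilon\Big(\frac{d^2}{8c^2m^2}+\frac{(c^2-1)(1-m^{-2})}{24c}\Big),\qquad\epsilon=\frac{c^2}{(a+2)(a+1-c)}\le\frac{c^2}{2d^2}.$$

Let $\omega=\ln(17/4)<1.447$. By (5.7), $\alpha\le1/16+\omega/24$, so $\exp\alpha-1\le1.065\alpha$. Hence
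$$m\eta\le1.065\,\epsilon\Big(\frac{d^2m^{c-1}}{8c^2}+\frac{c^2-1}{24c}\,m^c\Big(m-\frac1m\Big)\Big).$$
The first term in the bracket is at most $0.584$, because $(1+v)^2\exp(-\omega v)\le1.099$ for $v\ge0$. The second is at most $0.513$, because $(c-1/c)\sinh(\omega/c)\le\omega$. For $c=2$ we have $m<2$, so the bracket is at most $15m/32$. Thus
$$m\eta<1.17\,\epsilon\ \text{ always},\qquad\eta<2/a^2\ \text{ if }c=2.\tag{5.9}$$

**Step 2: the gain exceeds the error.** Put $\gamma=2$ if $c\ge3$, and $\gamma=2\pi+m(1-\pi)\ge1+m/2$ if $c=2$. We show that
$$S:=(1+\rho)\bar G-\gamma\rho>\eta.\tag{5.10}$$
For $l\in\{c-1,c\}$ with $l\ge2$, write
$$S_l=(1+\rho)G_l-2\rho=\delta_l+\frac{l\kappa_lz}{a(N-l)},\qquad\delta_l=(1+\rho)\kappa_l-2\rho.$$
We have
$$N-l\le m(z-l)+u\Big(\frac{c+3}2+\frac j{q-c}\Big)\le m\big(z-l+2\max\{1,\rho\}\big).$$
The last step uses $\frac a{q-c}\le\frac{2c}{c+1}$ and $\frac um\big(\frac{c+3}2+\frac{2c}{c+1}\big)\le2$. The latter holds because $u/m$ is at most $0.5$ for $c=2$, at most $0.4$ for $c=3$, and at most $\omega/c$ for $c\ge4$.

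If $j=1$, then $\kappa_l=l/a$, and so
$$mS_l\ge\frac{l-2}a+\frac{l^2+l}{a^2}.\tag{5.11}$$

If $2\le j\le a$, write $1-\kappa_l=(1-\beta)^2$ with $\beta\in[0,1]$. Since $1-\kappa_l\le\min\{(1-\rho)^l,(1-l/a)^j\}$, we have $\beta\ge\max\{\rho,l/a\}$. Hence $\delta_l\ge\beta^2-\beta^3\ge0$, and
$$\kappa_l+\tfrac32\delta_l\ge2\beta+\tfrac12\beta^2-\tfrac32\beta^3\ge\tfrac{15}8\min\{\beta,\tfrac12\}\ge\frac{15\,l}{8a}.$$
Also $mS_l\ge\delta_l+\frac{2l}{2a-l+2}\kappa_l$ and $\frac{2l}{2a-l+2}\le\frac23$. Therefore
$$mS_l\ge\frac{15\,l^2}{4a(2a-l+2)}.\tag{5.12}$$

If $j>a$, then $\delta_l\ge0$ and $z-l+2\rho\le\rho(2a-l+2)$. So $mS_l\ge\frac{2l}{2a-l+2}$, and (5.12) holds again.

Let $c\ge3$. Both lower bounds increase with $l$, and $\pi\ge1/2$. So $mS$ is at least their average over $l=c-1$ and $l=c$.

- For $j=1$, the average is $\frac{c-5/2}a+\frac{c^2}{a^2}$. Its ratio to $\epsilon$ increases with $a$. At $a=2c$ it exceeds $1.17\epsilon$, because $3-5/c>2.34\,c^2/(c+1)^2$. This is clear for $c\ge8$ and is checked directly for $3\le c\le7$.
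- For $j\ge2$, convexity in $l$ bounds the average below by $\frac{15(2c-1)^2}{16a(2a-c+5/2)}$. This is at least $\frac{75}{64}\epsilon>1.17\epsilon$ provided that
$$4(2c-1)^2(a+2)(a+1-c)-5c^2a(2a-c+5/2)\ge0.$$
The left side is a quadratic in $a$ with positive leading coefficient and negative constant term. At $a=2c$ it equals $2c^4+7c^3-24c^2-16c+8>0$, so it is positive for all $a\ge2c$.

Let $c=2$. Then $mS_2\ge6/a^2$ by (5.11) and (5.12). Also $G_1\ge\rho m$, since $R+j^*\ge z$. Hence
$$mS\ge\frac{6\pi+m^2(1-\pi)}{a^2}\ge\frac{3+m^2/2}{a^2}>\frac{2m}{a^2}.$$
In all cases (5.10) follows from (5.9).

**Step 3: verification of (5.5).** First, $\bar G>\eta$: either $\bar G\le\gamma$, so that $\bar G\ge S$, or $\bar G>\gamma>1>\eta$. Also $G>\eta$. For $c\ge3$ this holds because $G_c\ge G_{c-1}$ gives $G\ge\bar G$, and for $c=2$ because $G\ge1/a$.

Since $h$ is increasing and $d\,g(s)=(q+1+s)h(s)$ at integers, linear interpolation gives $x\,h(\sigma)\le d\,g(\sigma)$. The first inequality of (5.5) now follows from (5.7) and (5.8).

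For the second, note that $(i-\sigma)/\phi=uj_1$. By (5.6) and (5.7), $U\ge xm^c+j_1m^d$. Lemma 5.3 gives $d\lambda u\le m^d+\gamma m$. In view of (5.8), it suffices to show that
$$x\eta+\gamma j_1m<V.$$
As $N+1\ge x-1+jm$ and $x\le\frac{q+1}q(x-1)$, this follows from
$$(x-1)(\bar G-\eta)>jm(\gamma-\bar G).$$
Finally, $x-1-am=1-u(c-3)/2\ge0$, since $cu\le2$ for $c\ge3$ by (5.7). So it is enough that $a(\bar G-\eta)>j(\gamma-\bar G)$, which is (5.10). ∎

This completes the proofs of Lemma 5.1, Theorem 3.2 and Theorem 3.1.

## 6 Concluding remarks

For every $t$ and every $e<w\le3e+2$, we have found the exact value of $C(n,t,w,e)$ at all large admissible lengths.

We do not determine the exact value at the other lengths in general, although the bound is sometimes attained there too. Suppose that $d=2$ and that an optimal partition has two consecutive part sizes. The degrees in the corresponding union of cliques then have greatest common divisor $1$. For such a graph, Caro and Yuster [2] show that every large complete graph has a packing that leaves fewer edges uncovered than one copy contains. Lemma 2.1 and Theorem 3.1 then give $C(n,t,w,w-2)=\lfloor\binom{n+1}2/\Phi\rfloor$ for all large $n$.

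For $d\ge3$, the remaining lengths appear to require exact packing results for hypergraphs. It would also be interesting to find the constant in Corollary 3.4(b), and an exact $q$-ary version of Theorem 3.1.
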